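\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\mathrm d}
\renewcommand{\i}{\mathrm i}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathsf M}
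\newcommand{\hr}{\widehat\rho}
\newcommand{\eps}{\varepsilon}

\title[A short proof of propagation of chaos for Belavkin equations]
{A Short Proof of Propagation of Chaos\\ for Mixed-State Belavkin Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guo's propagation-of-chaos theorems for
finite-dimensional mean-field Belavkin equations with mixed states,
inefficient detection and correlated initial data. The argument works with
the linear Zakai equation. A Gronwall estimate shows that empirical averages
concentrate. Duhamel's formula then detaches finitely many tagged particles
from the others. Finally, exchanging tagged and untagged particles shows that
the remaining records say little about the tagged ones. No purification,
pure-state theorem, relative entropy or representation theory is needed, and
all ranks and efficiencies are treated at once. The proof also improves the
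rates. Product initial states of any rank give a trace-norm error of order at
most $N^{-1/2}$. Permutation-invariant initial states with two-particle error
$\delta$ give $(\delta+N^{-1})^{1/2}$ on every bounded time interval, and the
exponent in this bound is optimal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}
\label{sec:introduction}

Consider $N$ identical finite-level quantum particles in mean-field
interaction, each monitored by its own detector. An observer who reads all the
detectors assigns to the system a random state $\rho_t^N$, which solves a
Belavkin equation. A mean-field description of this state has to answer the
following question.

\medskip

\noindent\emph{How much can the records of a large population reveal about a
few tagged particles, beyond what their own records already show?}

\medskip

Guo \cite{guo2026} proved that the gain is asymptotically negligible. Under
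either of two assumptions on the initial state, the marginal $\rho_t^{N:n}$ of
the first $n$ particles satisfies
\begin{equation}
 \sup_{0\le t\le T}\E_\PP
 \bigl\|\rho_t^{N:n}-\gamma_t^1\otimes\cdots\otimes\gamma_t^n\bigr\|_1
 \longrightarrow0
 \label{eq:intro}
\end{equation}
at an explicit rate, where the $\gamma^j$ are independent one-particle
filters. The purpose of this paper is to prove these results by one elementary
argument, which also gives better rates.

\medskip

\noindent\textbf{Relation to previous work.}
For pure product states and perfect detection, \eqref{eq:intro} is due to
Kolokoltsov \cite{kolokoltsov2021,kolokoltsov2022}, who adapted Pickl's
counting method \cite{pickl2011} and obtained the rate $N^{-1/4}$; see also the
survey \cite{kolokoltsov2026}. In the same setting, Kar \cite{kar2026} studies
the fluctuations and proves their tightness at the scale $N^{-1/2}$.

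To our knowledge, \cite{guo2026} contains the only earlier proof for mixed
states, inefficient detection and correlated data. It follows two routes. The
first reduces the problem to Kolokoltsov's theorem by purifying the state and
adding the unobserved channels, and removes these channels again by an entropy
estimate on path space. The second propagates a classical--quantum relative
entropy. It requires exponential moment bounds, control of the logarithm of
the filter, a Schur--Weyl analysis of the initial entropy, and repeated
regularization when the one-particle state is singular. Neither route is used
here. We do keep from \cite{guo2026} the formulation on the observation space,
the trace-norm contraction of the Zakai flow, and the Gronwall argument that
passes from observations to innovations. These steps are short and are proved
again below.

\medskip

\noindent\textbf{Two initial-data regimes.}
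Let $\delta_N$ be the trace distance from $\rho_0^N$ to $\gamma_0^{\otimes N}$,
and $\delta_{N,2}$ the distance between their two-particle marginals. Up to
constants, the bounds on the left side of \eqref{eq:intro} compare as follows.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
$\rho_0^N$ & \cite{guo2026}, any $\gamma_0$ & \cite{guo2026}, $\gamma_0>0$
 & this paper, any $\gamma_0$\\ \hline
arbitrary & $\delta_N+N^{-1/4}$ & $\delta_N+N^{-1/2}$ & $\delta_N+N^{-1/2}$\\
permutation invariant & $(\delta_{N,2}+N^{-1})^{\vartheta(T)}$
 & $(\delta_{N,2}+N^{-1})^{1/4}$ & $(\delta_{N,2}+N^{-1})^{1/2}$
\end{tabular}
\end{center}
Here $\vartheta(T)\le1/16$ decays exponentially in $T$. Our constants depend
neither on $\gamma_0$ nor on the efficiency.

\medskip

\noindent\textbf{The first mechanism: concentration and a cavity comparison.}
We begin with a law of large numbers for averages of one-particle observables.
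Its proof is a Gronwall estimate on their variance, as in the work of
Carollo--Lesanovsky \cite{carollo2021} and
Fiorelli--M\"uller--Lesanovsky--Carollo \cite{fiorelli2023} on unconditioned
Lindblad dynamics. The difference is that each observable may depend on the
record of its particle. It follows that the field acting on a tagged particle
is almost deterministic. We can then cut the interaction between the tagged
particles and the rest, in the manner of the cavity method \cite{mezard1987}.
Since the Zakai flow contracts the expected trace norm, the cost is small for
the \emph{whole} $N$-particle state. For product data this already gives the
factorization.

\medskip

\noindent\textbf{The second mechanism: exchange of particles.}
For correlated data, the other records may still carry information about the
initial state of the tagged particles. To bound it, we invert the one-particle
Zakai propagator on the tagged particles and on one further particle $j$. This
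approximately restores the symmetry between them. After averaging over $j$,
the law of large numbers puts the extra particle in the state $\gamma_0$,
uncorrelated with the tagged ones. Symmetry transfers this property to each
tagged particle. Averaging over a swapped label is in the spirit of Stein's
exchangeable pairs \cite{stein1986}. The closest classical argument we know is
that of Greenshtein--Ritov \cite{greenshtein2009}, who compare two posterior
means in a static model without interaction by swapping labels and averaging
likelihood ratios.

\medskip

\noindent\textbf{Consequences and scope.}
We recover both parts of both main theorems of \cite{guo2026}. We do not
recover the intermediate bounds of that paper on the relative entropy of the
whole system. The one-particle dimension is finite throughout, and we make no
attempt to optimize the dependence of the constants on $n$ or $T$.

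\medskip

\noindent\textbf{Organization.}
Section~\ref{sec:framework} describes the model and states the results.
Section~\ref{sec:lln} introduces the linear equation and proves the law of
large numbers. The cavity and exchange arguments occupy
Section~\ref{sec:factorization}, and Section~\ref{sec:proofs} deduces the
theorems. The standard facts on linear stochastic equations that we use are
checked in Appendix~\ref{app:linear}.

\section{Mathematical framework and main results}
\label{sec:framework}

\subsection{States and observables}

Let $\HH$ be a complex Hilbert space of finite dimension $d\ge2$. We write
$\cL(\HH)$ for its operators, $\cL^*(\HH)$ for the self-adjoint ones, and
$\cS(\HH)$ for the density matrices. The operator, trace and Hilbert--Schmidt
norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Scalars are identified
with multiples of the identity $I$. The dual of a linear map $\Lambda$ on
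operators is defined by $\Tr(A\,\Lambda X)=\Tr((\Lambda^*A)X)$. We fix a
Hilbert--Schmidt orthonormal basis $(F^a)_{a=1}^{d^2}$ of $\cL(\HH)$ made of
self-adjoint operators, so that $\|F^a\|\le1$ and $\|F^a\|_1\le\sqrt d$.

Put $[N]:=\{1,\ldots,N\}$ and $\HH^N:=\HH^{\otimes N}$. For $J\subset[N]$, the
space $\HH^J$ is the product of the factors with labels in $J$, in increasing
order. The partial trace onto $\HH^J$ is $\Tr_{J^c}$; it contracts the trace
norm. Subscripts, as in $A_j$ or $V_{j\ell}$, indicate the factors on which an
operator acts. An operator on a tensor power of $\HH$ is \emph{permutation
invariant} if it commutes with all permutations of the factors.

\subsection{The monitored system and its mean-field limit}

The data are a Hamiltonian $h\in\cL^*(\HH)$, a permutation-invariant
interaction $V\in\cL^*(\HH\otimes\HH)$, measurement operators
$L^{(1)},\ldots,L^{(m)}\in\cL(\HH)$, and an efficiency $\eta\in(0,1]$. Set
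$A^{(k)}:=L^{(k)}+(L^{(k)})^*$ and
\begin{gather*}
 H^N:=\sum_{j=1}^Nh_j+\frac1N\sum_{j<\ell}V_{j\ell},\qquad
 V^\sigma:=\Tr_{\{2\}}\bigl(V(I\otimes\sigma)\bigr),\\
 \cD_L(X):=LXL^*-\tfrac12(L^*LX+XL^*L),\qquad
 \cC_L(X):=LX+XL^*,\qquad
 \cE_L(X):=\cC_L(X)-\Tr\bigl(\cC_L(X)\bigr)X.
\end{gather*}
Let $W^{k,j}$, $k\in[m]$, $j\in[N]$, be independent Brownian motions under a
probability $\PP$. The conditional state starts from $\rho_0^N\in\cS(\HH^N)$
and solves
\begin{equation}
 \d\rho_t^N=-\i[H^N,\rho_t^N]\,\d t+\sum_{k,j}\cD_{L_j^{(k)}}(\rho_t^N)\,\d t
 +\sqrt\eta\sum_{k,j}\cE_{L_j^{(k)}}(\rho_t^N)\,\d W_t^{k,j}.
 \label{eq:belavkin}
\end{equation}
The limiting filters start from $\gamma_0\in\cS(\HH)$ and use the same noises:
\begin{equation}
 \d\gamma_t^j=\mathfrak l_t(\gamma_t^j)\,\d t
 +\sqrt\eta\sum_k\cE_{L^{(k)}}(\gamma_t^j)\,\d W_t^{k,j},\qquad
 \mathfrak l_t:=-\i[h+V^{\xi_t},\,\cdot\,]+\sum_k\cD_{L^{(k)}}.
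 \label{eq:mean-field}
\end{equation}
Their mean $\xi_t:=\E_\PP[\gamma_t^j]$ solves $\dot\xi_t=\mathfrak l_t(\xi_t)$
with $\xi_0=\gamma_0$. Both equations have pathwise unique, state-valued strong
solutions; see \cite{barchielli2009} and the references in
\cite[Section~2.2]{guo2026}. The joint law of the solutions therefore does not
depend on the probability space. We compare
\[
 \rho_t^{N:n}:=\Tr_{[n]^c}(\rho_t^N)\qquad\text{and}\qquad
 \Gamma_t^n:=\gamma_t^1\otimes\cdots\otimes\gamma_t^n.
\]

\subsection{Main results}

Fix $n\ge1$ and $T>0$. Throughout the paper, $C$ is a finite constant that may
change from line to line and depends only on
\[
 d,\quad m,\quad \|h\|,\quad \|V\|,\quad \|L^{(1)}\|,\ldots,\|L^{(m)}\|,
 \quad T,\quad n.
\]

\begin{theorem}
\label{thm:approx}
Let $N\ge n$, $\rho_0^N\in\cS(\HH^N)$ and $\gamma_0\in\cS(\HH)$, and put
$\delta_N:=\|\rho_0^N-\gamma_0^{\otimes N}\|_1$. Then
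\[
 \sup_{0\le t\le T}\E_\PP\|\rho_t^{N:n}-\Gamma_t^n\|_1
 \le C\bigl(\delta_N+N^{-1/2}\bigr).
\]
\end{theorem}

\begin{theorem}
\label{thm:chaotic}
Let $N\ge\max\{2,n\}$, let $\rho_0^N\in\cS(\HH^N)$ be permutation invariant,
and let $\gamma_0\in\cS(\HH)$. Put
\[
 \delta_{N,2}:=\|\rho_0^{N:2}-\gamma_0^{\otimes2}\|_1,\qquad
 \eps_N:=\bigl(\delta_{N,2}+N^{-1}\bigr)^{1/2}.
\]
Then
\[
 \sup_{0\le t\le T}\E_\PP\|\rho_t^{N:n}-\Gamma_t^n\|_1\le C\eps_N.
\]
\end{theorem}

Theorem~\ref{thm:approx} contains both parts of \cite[Theorem~2.3]{guo2026}.
Since $\eps_N^2\le3$, we have $\eps_N\le\sqrt3\,(\eps_N^2)^\theta$ for
$0<\theta\le1/2$, so Theorem~\ref{thm:chaotic} contains both parts of
\cite[Theorem~2.4]{guo2026}. Remark~\ref{rem:sharp} shows that its exponent
cannot be raised.

\section{The linear equation and a law of large numbers}
\label{sec:lln}

\subsection{Canonical observations and Zakai propagators}
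\label{subsec:canonical}

In this subsection $\rho_0^N$ is arbitrary. Let $Y^1,\ldots,Y^N$ be
independent $m$-dimensional Brownian motions on $[0,T]$ under a probability
$\Q$, with components $Y^{k,j}$ and augmented filtration $(\cY_t)$.
\emph{The symbol $\E$ without a subscript always refers to $\Q$.}

Given $J\subset[N]$ and a continuous deterministic Hamiltonian
$H_t\in\cL^*(\HH^J)$, consider the Zakai equation
\begin{equation}
 \d X_t=-\i[H_t,X_t]\,\d t+\sum_{j\in J}\sum_k
 \Bigl(\cD_{L_j^{(k)}}(X_t)\,\d t
 +\sqrt\eta\,\cC_{L_j^{(k)}}(X_t)\,\d Y_t^{k,j}\Bigr).
 \label{eq:zakai}
\end{equation}
We call the random linear map $\Lambda_{t,s}:X_s\mapsto X_t$ the
\emph{propagator of $H$}, and write $\Lambda_t:=\Lambda_{t,0}$. It depends only
on the increments of $(Y^j)_{j\in J}$ over $[s,t]$, and is thus independent of
$\cY_s$. The next lemma is proved in Appendix~\ref{app:linear}.

\begin{lemma}
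\label{lem:linear}
Let $0\le s\le t\le T$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=.3em]
\item The map $\Lambda_{t,s}$ is completely positive and
$\E[\Lambda_{t,s}^*I]=I$. If $X$ is a random self-adjoint operator independent
of $\Lambda_{t,s}$, then
\begin{equation}
 \E\|\Lambda_{t,s}X\|_1\le\E\|X\|_1.
 \label{eq:contraction}
\end{equation}
\item The map $\Lambda_t$ is invertible. The second moments of $\Lambda_{t,s}$
and $\Lambda_t^{-1}$ are bounded in terms of $d$, $|J|$, $m$, $T$,
$\sup_u\|H_u\|$ and the $\|L^{(k)}\|$.
\item If $H$ is a sum of Hamiltonians acting on the blocks of a partition of
$J$, its propagator is the tensor product of their propagators.
\item If $\Lambda'$ is the propagator of another Hamiltonian $H'$ on $\HH^J$,
then
\begin{equation}
 \Lambda_t'X=\Lambda_tX
 +\int_0^t\Lambda_{t,s}\bigl(-\i[H_s'-H_s,\Lambda_s'X]\bigr)\,\d s.
 \label{eq:duhamel}
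\end{equation}
\end{enumerate}
\end{lemma}

Let $\Lambda^N$ be the propagator of $H^N$, and set
\[
 \hr_t:=\Lambda_t^N\rho_0^N,\qquad
 \hr_t^{\,J}:=\Tr_{J^c}(\hr_t),\qquad
 Z_t:=\Tr(\hr_t),\qquad
 \rho_t^N:=\hr_t/Z_t.
\]
By (i) and (ii), $\hr_t$ is positive semidefinite and nonzero, so $Z_t>0$.
Moreover,
$\d Z_t=\sqrt\eta\,Z_t\sum_{k,j}\Tr(A_j^{(k)}\rho_t^N)\,\d Y_t^{k,j}$, and the
traces are bounded, so $Z$ is a martingale of mean one. By Girsanov's theorem,
the innovations
\begin{equation}
 W_t^{k,j}:=Y_t^{k,j}-\sqrt\eta\int_0^t\Tr(A_j^{(k)}\rho_s^N)\,\d s
 \label{eq:innovation}
\end{equation}
are independent Brownian motions under $\PP:=Z_T\Q$. It\^o's formula for the
quotient $\hr_t/Z_t$ gives \eqref{eq:belavkin}. From now on we use this
standard realization \cite{barchielli2009}, and solve \eqref{eq:mean-field}
with the noises \eqref{eq:innovation}.

Let $\Phi_{t,s}$ be the one-particle propagator of $h+V^{\xi_t}$. It is a
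function of a single $m$-dimensional Brownian path, for which we keep the
notation $\E$ and $\cY_t$. We write $\Phi^j_{t,s}$ for this map evaluated at
$Y^j$ and acting on the $j$-th factor, and
$\Phi_{t,s}^J:=\bigotimes_{j\in J}\Phi_{t,s}^j$. We have
\begin{equation}
 \E[\Phi_t\gamma_0]=\xi_t,
 \label{eq:mean}
\end{equation}
because both sides solve $\dot x_t=\mathfrak l_t(x_t)$ with $x_0=\gamma_0$.
The filters driven by the observations are
\[
 \overline\gamma_t^{\,j}:=\frac{\Phi_t^j\gamma_0}{\Tr(\Phi_t^j\gamma_0)},\qquad
 \overline\Gamma_t^{\,n}:=
 \overline\gamma_t^{\,1}\otimes\cdots\otimes\overline\gamma_t^{\,n}.
\]

\subsection{Averages of record-dependent observables}
\label{subsec:lln}

From here to the end of Section~\ref{sec:factorization}, the assumptions of
Theorem~\ref{thm:chaotic} are in force. Note that $N^{-1}\le\eps_N$.

For a bounded random operator $X$ on $\HH^N$, define the seminorm
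\[
 |X|_t:=\bigl(\E\,\Tr(\hr_tX^*X)\bigr)^{1/2}
 =\bigl(\E\|X\hr_t^{\,1/2}\|_2^2\bigr)^{1/2}.
\]
Then $|I|_t=1$, and $|BX|_t\le b|X|_t$ whenever $\|B\|\le b$ almost surely.
The Cauchy--Schwarz inequality and
$\|X\hr_t\|_1\le\|X\hr_t^{\,1/2}\|_2\|\hr_t^{\,1/2}\|_2$ give
\begin{equation}
 |\E\,\Tr(\hr_tX^*X')|\le|X|_t\,|X'|_t,\qquad
 \E\|X\hr_t\|_1\le|X|_t.
 \label{eq:cs}
\end{equation}

Let $\cG_t$ be the set of measurable functions $g$ of one path on $[0,t]$,
with values in $\cL^*(\HH)$ and $\|g\|\le1$. Write $g_j$ for $g(Y^j)$ acting on
the $j$-th factor. The empirical average of $g$ and its predicted value are
\[
 \M(g):=\frac1N\sum_{j=1}^Ng_j,\qquad
 \langle g\rangle_t:=\E\,\Tr(g\,\Phi_t\gamma_0).
\]
We measure their distance by the bounded nondecreasing function
\[
 v(t):=\frac1N+\sup_{0\le s\le t}\ \sup_{g\in\cG_s}\
 \bigl|\M(g)-\langle g\rangle_s\bigr|_s.
\]

\begin{proposition}
\label{prop:lln}
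We have $v(T)\le C\eps_N$.
\end{proposition}

The estimate closes because the error in the mean field is itself an empirical
average. The total Hamiltonian error and its part involving particle $j$ are
\[
 \Delta_s:=H^N-\sum_{j=1}^N(h+V^{\xi_s})_j,\qquad
 D_j(s):=\frac1N\sum_{\ell\ne j}V_{j\ell}-(V^{\xi_s})_j.
\]

\begin{lemma}
\label{lem:field}
For $0\le s\le T$, $j\in[N]$ and $f\in\cG_s$,
\[
 |D_j(s)|_s\le Cv(s),\qquad \bigl|[\Delta_s,\M(f)]\bigr|_s\le Cv(s).
\]
\end{lemma}

\begin{proof}
Expand $V=\sum_aB^a\otimes F^a$, where $\|B^a\|\le\sqrt d\,\|V\|$. By
\eqref{eq:mean}, $V^{\xi_s}=\sum_a\langle F^a\rangle_sB^a$. Since $f_j$
commutes with $F_\ell^a$ for $\ell\ne j$,
\[
 D_j(s)f_j=\sum_aB_j^af_j
 \Bigl(\M(F^a)-\langle F^a\rangle_s-\frac1NF_j^a\Bigr).
\]
Hence $|D_j(s)f_j|_s\le Cv(s)$. The choice $f=I$ gives the first claim, and
therefore also $|f_jD_j(s)|_s\le Cv(s)$. The operator $\Delta_s-D_j(s)$ acts
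trivially on the $j$-th factor, so $[\Delta_s,f_j]=D_j(s)f_j-f_jD_j(s)$.
Averaging over $j$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
Fix $t\le T$. For $s\le t$ and $f\in\cG_t$, transport $f$ backwards by
\[
 P_sf:=\E[\Phi_{t,s}^*f\mid\cY_s].
\]
By Lemma~\ref{lem:linear}(i), $P_s$ preserves the operator order and $P_sI=I$.
Thus $P_sf\in\cG_s$. Since $\Phi_t=\Phi_{t,s}\Phi_s$, we also have
$\langle P_sf\rangle_s=\langle f\rangle_t$.

Take $g\in\cG_t$ with $\langle g\rangle_t=0$. Every term of
$\M(g)^2=N^{-2}\sum_{j,\ell}g_jg_\ell$ is a tensor product in which each factor
depends only on the path with the same label. These paths are independent, so
the backward transport acts factor by factor:
\begin{align}
 K_s:=\E\bigl[(\Phi_{t,s}^{[N]})^*\bigl(\M(g)^2\bigr)\bigm|\cY_s\bigr]
 &=\frac1{N^2}\sum_{j\ne\ell}(P_sg)_j(P_sg)_\ell+\frac1N\M\bigl(P_s(g^2)\bigr)
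 \label{eq:K1}\\
 &=\M(P_sg)^2+\frac1N\M(q_s),
 \label{eq:K2}
\end{align}
where $q_s:=P_s(g^2)-(P_sg)^2$. Both terms of $q_s$ lie between $0$ and $I$,
so $q_s\in\cG_s$.

Apply \eqref{eq:duhamel} with $\Lambda'=\Lambda^N$, $\Lambda=\Phi^{[N]}$ and
$X=\rho_0^N$. Take the trace against $\M(g)^2$ and then the expectation,
conditioning on $\cY_s$ inside the integral. This gives
\begin{equation}
 |\M(g)|_t^2=\Tr(\rho_0^NK_0)
 +\int_0^t\E\,\Tr\bigl(\hr_s\,\i[\Delta_s,K_s]\bigr)\,\d s.
 \label{eq:variance}
\end{equation}
The operator $P_0g$ is deterministic and $\Tr(\gamma_0P_0g)=0$. By
\eqref{eq:K1} and permutation invariance,
\[
 \Tr(\rho_0^NK_0)\le
 \bigl|\Tr\bigl((\rho_0^{N:2}-\gamma_0^{\otimes2})(P_0g\otimes P_0g)\bigr)\bigr|
 +\frac1N\le\eps_N^2.
\]
For the integrand, put $X:=\M(P_sg)$ and $X':=\i[\Delta_s,X]$, which are
self-adjoint. We have $|X|_s\le v(s)$ because $\langle P_sg\rangle_s=0$, and
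\eqref{eq:K2} gives
\[
 \i[\Delta_s,K_s]=XX'+X'X+\frac{\i}{N}[\Delta_s,\M(q_s)].
\]
By \eqref{eq:cs} and Lemma~\ref{lem:field}, the integrand in
\eqref{eq:variance} is at most $Cv(s)^2+Cv(s)/N\le Cv(s)^2$.

For a general $g\in\cG_t$, apply these bounds to
$(g-\langle g\rangle_t)/2\in\cG_t$. The resulting bound is nondecreasing in
$t$, so taking suprema gives
\[
 v(t)^2\le C\eps_N^2+C\int_0^tv(s)^2\,\d s,\qquad 0\le t\le T.
\]
Gronwall's lemma finishes the proof.
\end{proof}

\section{Conditional factorization: cavity and exchange}
\label{sec:factorization}

The aim of this section is Theorem~\ref{thm:chaotic} with
$\overline\Gamma^{\,n}$ in place of $\Gamma^n$.

\begin{proposition}
\label{prop:factorization}
For $0\le t\le T$,
\[
 \E_\PP\|\rho_t^{N:n}-\overline\Gamma_t^{\,n}\|_1
 =\E\|\hr_t^{\,[n]}-Z_t\overline\Gamma_t^{\,n}\|_1\le C\eps_N.
\]
\end{proposition}

Fix $t\in[0,T]$. For random operators or scalars, we write
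\[
 X\approx X'\qquad\text{if}\qquad\E\|X-X'\|_1\le C\eps_N.
\]
The constant is always uniform in $t$ and in the particle labels. Hence such
relations can be averaged over a label, and chained a number of times that
depends only on $n$.

\subsection{Detaching the tagged particles}

For $J\subset[N]$, let $\Psi^{J^c}$ be the propagator on $\cL(\HH^{J^c})$ of
\[
 H^{J^c}:=\sum_{j\notin J}h_j
 +\frac1N\sum_{\substack{j<\ell\\ j,\ell\notin J}}V_{j\ell},
\]
and define the \emph{cavity state}
\[
 \chi^J:=\Tr_{J^c}\bigl((\mathrm{id}\otimes\Psi_t^{J^c})\rho_0^N\bigr).
\]
For $J=[N]$ this is $\rho_0^N$. In general it is the unnormalized state of the
particles in $J$ when they are kept frozen while the others evolve and are
observed.

\begin{lemma}
\label{lem:cavity}
The operator $\chi^J$ is positive semidefinite, permutation invariant, and
independent of $(Y^j)_{j\in J}$ under $\Q$. If $|J|\le n+1$, then
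\begin{equation}
 \hr_t^{\,J}\approx\Phi_t^J\chi^J.
 \label{eq:cavity}
\end{equation}
\end{lemma}

\begin{proof}
The map $\Psi_t^{J^c}$ is completely positive and depends only on
$(Y^j)_{j\notin J}$. Permutations of $J$ fix $\rho_0^N$ and commute with
$\Psi_t^{J^c}$ and $\Tr_{J^c}$. This proves the first sentence.

By Lemma~\ref{lem:linear}(iii), $\Phi^J\otimes\Psi^{J^c}$ is the propagator of
$\sum_{j\in J}(h+V^{\xi_s})_j+H^{J^c}$. Subtracting this Hamiltonian from $H^N$
leaves
\[
 R_s:=\sum_{j\in J}D_j(s)
 -\frac1N\sum_{\substack{j<\ell\\ j,\ell\in J}}V_{j\ell}.
\]
Lemma~\ref{lem:field} and Proposition~\ref{prop:lln} give
$|R_s|_s\le C\eps_N$. The operator $-\i[R_s,\hr_s]$ is self-adjoint and
$\cY_s$-measurable. Therefore \eqref{eq:duhamel}, \eqref{eq:contraction} and
\eqref{eq:cs} yield
\[
 \E\bigl\|\hr_t-(\Phi_t^J\otimes\Psi_t^{J^c})\rho_0^N\bigr\|_1
 \le\int_0^t\E\bigl\|[R_s,\hr_s]\bigr\|_1\,\d s
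 \le2\int_0^t|R_s|_s\,\d s\le C\eps_N.
\]
Taking the partial trace over $J^c$ gives \eqref{eq:cavity}.
\end{proof}

\subsection{Exchange with an untagged particle}

If $\rho_0^N=\gamma_0^{\otimes N}$, then $\chi^{[n]}$ is exactly a multiple of
$\gamma_0^{\otimes n}$, so this subsection is not needed for
Theorem~\ref{thm:approx}. For correlated states, the next lemma shows that the
same holds approximately.

\begin{lemma}
\label{lem:exchange}
We have $\chi^{[n]}\approx\Tr(\chi^{[n]})\,\gamma_0^{\otimes n}$.
\end{lemma}

\begin{proof}
Put $J:=[n]$. For $j>n$, we identify $\HH^{J\cup\{j\}}$ with $\HH^{n+1}$, so
that particle $j$ is the last factor.

\smallskip
\noindent\emph{Step 1: a bounded multiple of the inverse propagator.}
The maps $X\mapsto F^aXF^b$ form a basis of the linear maps on $\cL(\HH)$.
Write $\Phi_t^{-1}X=\sum_{a,b}c_{ab}F^aXF^b$, and set
\[
 w:=\Bigl(1+\sum_{a,b}|c_{ab}|\Bigr)^{-1},\qquad
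 \Theta:=w\,\Phi_t^{-1},\qquad \overline w:=\E[w].
\]
Jensen's inequality and Lemma~\ref{lem:linear}(ii), for one particle, give
$\overline w\ge1/C$. Since $\|F^a\|\le1$, the map $\Theta$ contracts the trace
norm, also when it acts on one factor of a tensor product. For the same reason
$\Theta^*$ contracts the operator norm. Both maps preserve self-adjointness,
because $\Phi_t$ does. Hence
\begin{equation}
 g^a:=\Theta^*F^a\in\cG_t,\qquad
 \langle g^a\rangle_t=\E\,\Tr(F^a\,\Theta\Phi_t\gamma_0)
 =\overline w\,\Tr(F^a\gamma_0).
 \label{eq:ga}
\end{equation}
Define $\Theta^j$ and $\Theta^K$, for $K\subset[N]$, in the same way as
$\Phi^j$ and $\Phi^K$, and put $w_K:=\prod_{j\in K}w(Y^j)$. Applying the
contraction $\Theta^K$ to \eqref{eq:cavity} gives
\begin{equation}
 \Theta^K\hr_t^{\,K}\approx w_K\chi^K,\qquad |K|\le n+1.
 \label{eq:undo}
\end{equation}

\smallskip
\noindent\emph{Step 2: averaging over the extra particle.}
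For $j>n$, expansion of the last factor in the basis $(F^a)$ gives
\[
 \Theta^j\hr_t^{\,J\cup\{j\}}=\sum_a\Tr_{J^c}(g_j^a\hr_t)\otimes F^a.
\]
By \eqref{eq:ga}, $\overline w\gamma_0=\sum_a\langle g^a\rangle_tF^a$.
Consequently,
\[
 \frac1N\sum_{j>n}\Theta^j\hr_t^{\,J\cup\{j\}}
 -\overline w\,\hr_t^{\,J}\otimes\gamma_0
 =\sum_a\Tr_{J^c}\Bigl[\Bigl(\M(g^a)-\langle g^a\rangle_t
 -\frac1N\sum_{j\le n}g_j^a\Bigr)\hr_t\Bigr]\otimes F^a.
\]
By \eqref{eq:cs}, the expected trace norm of the right side is at most
$d^{5/2}(v(t)+n/N)$. Proposition~\ref{prop:lln} thus gives
\begin{equation}
 \frac1N\sum_{j>n}\Theta^j\hr_t^{\,J\cup\{j\}}
 \approx\overline w\,\hr_t^{\,J}\otimes\gamma_0.
 \label{eq:average}
\end{equation}

\smallskip
\noindent\emph{Step 3: symmetry.}
Apply $\Theta^J$ to \eqref{eq:average}. Then use \eqref{eq:undo} with
$K=J\cup\{j\}$ on the left and with $K=J$ on the right:
\[
 \frac1N\sum_{j>n}w_{J\cup\{j\}}\,\chi^{J\cup\{j\}}
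 \approx\overline w\,w_J\,\chi^J\otimes\gamma_0.
\]
By Lemma~\ref{lem:cavity}, the left side is a permutation-invariant operator
on $\HH^{n+1}$. It is unchanged when the last factor is moved to the front,
and this operation preserves the trace norm. Hence
\[
 \overline w\,\E\bigl[w_J\,\|\chi^J\otimes\gamma_0-\gamma_0\otimes\chi^J\|_1\bigr]
 \le C\eps_N.
\]
The weight $w_J$ is independent of $\chi^J$ and has mean $\overline w^{\,n}$.
Since $\overline w\ge1/C$, we conclude that
\begin{equation}
 \chi^J\otimes\gamma_0\approx\gamma_0\otimes\chi^J.
 \label{eq:shift}
\end{equation}
Let $\chi_r$ be the partial trace of $\chi^J$ onto its first $r$ factors, so
that $\chi_n=\chi^J$ and $\chi_0=\Tr(\chi^J)$. Keeping the first $r$ factors in
\eqref{eq:shift} gives $\chi_r\approx\gamma_0\otimes\chi_{r-1}$ for
$1\le r\le n$. These $n$ relations prove the lemma.
\end{proof}

\subsection{Normalization and conclusion}

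\begin{proof}[Proof of Proposition~\ref{prop:factorization}]
The equality holds because $Z_t$ is the density of $\PP$ on $\cY_t$. Since
$\chi^{[n]}$ is independent of $\Phi_t^{[n]}$, the contraction
\eqref{eq:contraction} allows us to apply $\Phi_t^{[n]}$ to
Lemma~\ref{lem:exchange}. Together with \eqref{eq:cavity}, this gives
\[
 \hr_t^{\,[n]}\approx\Phi_t^{[n]}\chi^{[n]}
 \approx\Tr(\chi^{[n]})\bigotimes_{j=1}^n\Phi_t^j\gamma_0
 =Z'\,\overline\Gamma_t^{\,n}
\]
for a random scalar $Z'$. Taking traces shows that $Z_t\approx Z'$. As
$\|\overline\Gamma_t^{\,n}\|_1=1$, it follows that
$\hr_t^{\,[n]}\approx Z_t\overline\Gamma_t^{\,n}$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

It remains to replace $\overline\Gamma^{\,n}$ by $\Gamma^n$ and to perturb the
initial state. Both steps adapt arguments of \cite[Section~5.1]{guo2026}.

\subsection{From observations to innovations}

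\begin{lemma}
\label{lem:innovation}
For every $\rho_0^N\in\cS(\HH^N)$, permutation invariant or not,
\[
 \sup_{0\le t\le T}\E_\PP\|\rho_t^{N:n}-\Gamma_t^n\|_1
 \le C\sup_{0\le t\le T}\E_\PP\|\rho_t^{N:n}-\overline\Gamma_t^{\,n}\|_1.
\]
\end{lemma}

\begin{proof}
Put $u_t:=\|\rho_t^{N:n}-\overline\Gamma_t^{\,n}\|_1$ and fix $j\le n$.
It\^o's formula for the quotient defining $\overline\gamma^{\,j}$, combined
with \eqref{eq:innovation}, gives
\[
 \d\overline\gamma_t^{\,j}=\mathfrak l_t(\overline\gamma_t^{\,j})\,\d t
 +\sqrt\eta\sum_k\cE_{L^{(k)}}(\overline\gamma_t^{\,j})
 \Bigl(\d W_t^{k,j}
 +\sqrt\eta\,\Tr\bigl(A_j^{(k)}(\rho_t^{N:n}-\overline\Gamma_t^{\,n})\bigr)\d t\Bigr).
\]
The maps $\cE_{L^{(k)}}$ are bounded and Lipschitz on $\cS(\HH)$. Under $\PP$,
the difference $e_t:=\overline\gamma_t^{\,j}-\gamma_t^j$ therefore has drift
bounded by $C(\|e_t\|_2+u_t)$ and diffusion coefficients bounded by
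$C\|e_t\|_2$, and $e_0=0$.

For $\kappa>0$, the function $\varphi(e):=(\|e\|_2^2+\kappa^2)^{1/2}$ on
$\cL^*(\HH)$ has gradient of norm at most $1$ and Hessian of norm at most
$1/\varphi(e)$. By It\^o's formula,
\[
 \E_\PP\varphi(e_t)\le\kappa
 +C\int_0^t\bigl(\E_\PP\varphi(e_s)+\E_\PP u_s\bigr)\,\d s.
\]
Apply Gronwall's lemma, let $\kappa\downarrow0$, and use
$\|e\|_1\le\sqrt d\,\|e\|_2$. We obtain
$\E_\PP\|e_t\|_1\le C\sup_{s\le T}\E_\PP u_s$. The lemma now follows from
\[
 \|\rho_t^{N:n}-\Gamma_t^n\|_1
 \le u_t+\sum_{j=1}^n\|\overline\gamma_t^{\,j}-\gamma_t^j\|_1.\qedhere
\]
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:chaotic}]
Combine Proposition~\ref{prop:factorization} and Lemma~\ref{lem:innovation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The error is at most $2$, so we may assume $N\ge2$. For a deterministic
$X\in\cL^*(\HH^N)$, put
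\[
 p_t(X):=\E\bigl\|\Tr_{[n]^c}(\Lambda_t^NX)
 -\Tr(\Lambda_t^NX)\,\overline\Gamma_t^{\,n}\bigr\|_1.
\]
This is a seminorm, and $p_t(X)\le2\|X\|_1$ by \eqref{eq:contraction}.
Proposition~\ref{prop:factorization}, applied to the initial state
$\gamma_0^{\otimes N}$, gives $p_t(\gamma_0^{\otimes N})\le CN^{-1/2}$. Hence
\[
 \E_\PP\|\rho_t^{N:n}-\overline\Gamma_t^{\,n}\|_1=p_t(\rho_0^N)
 \le2\delta_N+CN^{-1/2},
\]
and Lemma~\ref{lem:innovation} applies.
\end{proof}

\begin{remark}
\label{rem:sharp}
The exponent in Theorem~\ref{thm:chaotic} is optimal. Let
$\sigma:=\operatorname{diag}(1,-1)$, and take
\[
 \HH=\mathbb C^2\otimes\mathbb C^2,\qquad h=0,\qquad V=0,\qquad
 m=n=\eta=T=1,\qquad L^{(1)}=\tfrac12\sigma\otimes I,\qquad \gamma_0=\tfrac14I.
\]
For $(8/N)^{1/2}\le a\le1$, put
\[
 \gamma_\pm:=\tfrac14(I\pm a\sigma)\otimes(I\pm a\sigma),\qquad
 \rho_0^N:=\tfrac12\bigl(\gamma_+^{\otimes N}+\gamma_-^{\otimes N}\bigr).
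\]
The odd powers of $a$ cancel in $\rho_0^{N:2}$. Thus
$\delta_{N,2}\le6a^2+a^4$ and $\eps_N^2\le8a^2$.

Let $Z^\pm:=\Tr(\Lambda_1^N\gamma_\pm^{\otimes N})$ and $B:=I\otimes\sigma$.
The dynamics does not touch the second qubit of a particle, so
$\Tr(B\gamma_1^1)=0$ and $\Tr(B_1\hr_1)=\frac a2(Z^+-Z^-)$. Under $Z^\pm\Q$,
the variables $Y_1^j$ are independent. Each is the sum of a standard Gaussian
and an independent sign of mean $\pm a$, and so has variance at most $2$. By
Chebyshev's inequality, the event $\{\sum_jY_1^j>0\}$ has probability at least
$3/4$ under $Z^+\Q$ and at most $1/4$ under $Z^-\Q$. Hence $\E|Z^+-Z^-|\ge1$,
and testing against $B$ gives
\[
 \E_\PP\|\rho_1^{N:1}-\gamma_1^1\|_1\ge\frac a2\,\E|Z^+-Z^-|
 \ge\frac a2\ge\frac{\eps_N}6.
\]
\end{remark}

\appendix

\section{Linear tools}
\label{app:linear}

The facts in Lemma~\ref{lem:linear} are standard; see \cite{barchielli2009}
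for the linear theory and \cite[Section~5.1]{guo2026} for the contraction.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $\alpha$ run over the pairs $(k,j)\in[m]\times J$, and put
$L_\alpha:=L_j^{(k)}$. Equation \eqref{eq:zakai} has the form
$\d X_t=\mathcal A_tX_t\,\d t+\sum_\alpha\mathcal B_\alpha X_t\,\d Y_t^\alpha$.
All the equations below are linear with bounded coefficients. They have unique
solutions, whose second moments are controlled by It\^o's isometry and
Gronwall's lemma, uniformly in $\eta\le1$.

\smallskip
(i) On an extension of the probability space, take Brownian motions $U^\alpha$
independent of each other and of $Y$. Then
$\beta^\alpha:=\sqrt\eta\,Y^\alpha+\sqrt{1-\eta}\,U^\alpha$ are independent
Brownian motions. Let
\[
 \d G_t=\Bigl(-\i H_t-\frac12\sum_\alpha L_\alpha^*L_\alpha\Bigr)G_t\,\d t
 +\sum_\alpha L_\alpha G_t\,\d\beta_t^\alpha,\qquad G_s=I.
\]
For a deterministic $X$, the product rule shows that $G_tXG_t^*$ solves
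\eqref{eq:zakai} with $\d\beta^\alpha$ in place of $\sqrt\eta\,\d Y^\alpha$.
Integrating out $U$ removes the integrals against $\d U^\alpha$ and commutes
with those against $\d t$ and $\d Y^\alpha$. This is clear for simple
integrands and extends by It\^o's isometry. By uniqueness,
$\Lambda_{t,s}X=\E[G_tXG_t^*\mid Y]$, which is a completely positive map
of $X$.

The drift in \eqref{eq:zakai} has trace zero, so
$\E\,\Tr(\Lambda_{t,s}X)=\Tr(X)$, that is, $\E[\Lambda_{t,s}^*I]=I$. Now let
$X$ be random, self-adjoint and independent of $\Lambda_{t,s}$, with positive
and negative parts $X_\pm$. Then
\[
 \E\|\Lambda_{t,s}X\|_1
 \le\E\,\Tr(\Lambda_{t,s}X_+)+\E\,\Tr(\Lambda_{t,s}X_-)
 =\E\,\Tr(X_++X_-)=\E\|X\|_1.
\]

\smallskip
(ii) Let $\Xi_0=\mathrm{id}$ and
\[
 \d\Xi_t=\Xi_t\Bigl(-\mathcal A_t+\sum_\alpha\mathcal B_\alpha^2\Bigr)\d t
 -\sum_\alpha\Xi_t\mathcal B_\alpha\,\d Y_t^\alpha.
\]
The product rule gives $\d(\Xi_t\Lambda_t)=0$. Thus $\Xi_t=\Lambda_t^{-1}$, and
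$\Lambda_{t,s}=\Lambda_t\Xi_s$ by uniqueness. The moment bounds are those
recalled at the start of the proof.

\smallskip
(iii) Different blocks are driven by independent noises, so their propagators
have zero covariation. By the product rule, their tensor product solves the
equation for $\Lambda$.

\smallskip
(iv) The computation in (ii) gives
$\d(\Xi_s\Lambda_s'X)=\Xi_s\bigl(-\i[H_s'-H_s,\Lambda_s'X]\bigr)\,\d s$.
Integrate over $[0,t]$ and apply $\Lambda_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{barchielli2009}
A.~Barchielli and M.~Gregoratti,
\emph{Quantum Trajectories and Measurements in Continuous Time: The Diffusive
Case}, Lecture Notes in Physics 782, Springer, 2009.

\bibitem{carollo2021}
F.~Carollo and I.~Lesanovsky,
Exactness of mean-field equations for open Dicke models with an application to
pattern retrieval dynamics,
\emph{Phys. Rev. Lett.} 126 (2021), 230601. arXiv:2009.13932.

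\bibitem{fiorelli2023}
E.~Fiorelli, M.~M\"uller, I.~Lesanovsky and F.~Carollo,
Mean-field dynamics of open quantum systems with collective operator-valued
rates: validity and application,
\emph{New J. Phys.} 25 (2023), 083010. arXiv:2302.04155.

\bibitem{greenshtein2009}
E.~Greenshtein and Y.~Ritov,
Asymptotic efficiency of simple decisions for the compound decision problem,
in \emph{Optimality: The Third Erich L. Lehmann Symposium},
IMS Lecture Notes Monogr. Ser. 57, 2009, 266--275. arXiv:0802.1319.

\bibitem{guo2026}
G.~Guo,
Propagation of chaos for Belavkin equations beyond pure states,
arXiv:2606.29557, 2026.

\bibitem{kar2026}
S.~Kar,
A dynamic central limit theorem for mean-field quantum filtering,
arXiv:2609.13346, 2026.

\bibitem{kolokoltsov2021}
V.~N.~Kolokoltsov,
The law of large numbers for quantum stochastic filtering and control of
many-particle systems,
\emph{Theoret. and Math. Phys.} 208 (2021), 937--957. arXiv:2008.07375.

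\bibitem{kolokoltsov2022}
V.~N.~Kolokoltsov,
Quantum mean-field games,
\emph{Ann. Appl. Probab.} 32 (2022), 2254--2288.

\bibitem{kolokoltsov2026}
V.~N.~Kolokoltsov,
Quantum filtering and propagation of chaos for open quantum systems, with
applications to quantum feedback control and quantum mean-field games,
arXiv:2607.08507, 2026.

\bibitem{mezard1987}
M.~M\'ezard, G.~Parisi and M.~A.~Virasoro,
\emph{Spin Glass Theory and Beyond}, World Scientific, 1987.

\bibitem{pickl2011}
P.~Pickl,
A simple derivation of mean field limits for quantum systems,
\emph{Lett. Math. Phys.} 97 (2011), 151--164.

\bibitem{stein1986}
C.~Stein,
\emph{Approximate Computation of Expectations},
IMS Lecture Notes Monogr. Ser. 7, 1986.

\end{thebibliography}

\end{document}
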